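\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Singular Frames and Uniform Formula for\\ Iterative Reduction of Planar Two-loop Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Feng found one iterative formula that reduces all one-loop integrals, and asked whether such formulas exist at higher loops. We give one for all planar two-loop integrals with generic momenta and masses, for any number of legs, any propagator powers and any numerator. The required elements of the module intersection follow in closed form from the singular value decomposition of the propagator shared by the two loops. The singular values are the zeros of a deformed Gram determinant. We prove that the iteration terminates on an explicit basis and that this basis is minimal. A sector has exactly $4k+1-\delta$ master integrals, where $k$ is the smaller of the numbers of irreducible scalar products of the two loops, and $\delta\in\{0,1\}$ is fixed by the external momenta.
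\end{abstract}

\section{Introduction}

Precision calculations rely on reducing Feynman integrals to master integrals by integration-by-parts (IBP) relations \cite{CT}. The task has two parts: tensor reduction (TR) removes numerators, and denominator reduction (DR) lowers the powers of propagators. Both are usually done by solving a large linear system \cite{Laporta}, whose size can be cut down with syzygies and module intersection \cite{GKK,LZ,Bohm}.

At one loop no linear system is needed. Chen and Feng \cite{CF} wrote down an element of the module intersection that performs TR and DR for any number of legs, with Gram determinants as coefficients. Their iteration works at the sector level: it reduces an integral to the master of its own sector and keeps all sub-sector terms. They left the multi-loop case open. There a sector has irreducible scalar products (ISPs) and, in general, several masters.

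Three lines of work bear on this question.

The first produces recursion relations. Tarasov solved the two-loop propagator family with arbitrary masses \cite{Tarasov}. Chen reduced auxiliary scalar products at any loop order, leaving the ISPs untreated \cite{Chen}. Recent algorithms find symbolic rules from syzygies \cite{Kosower,SZ}, generating functions \cite{FLLMZ} or lowering operators \cite{dlCK}. They derive the rules by solving equations for each topology.

The second produces IBP vectors analytically. Ita built vectors for generic two-loop topologies from one-loop rotations, and used them to count master integrands on cuts \cite{Ita}. Conformal generators in embedding space were used in \cite{CH,BEIZ}, and determinantal syzygies were tied to Landau singularities in \cite{CNPS}. The relations generated by these vectors must still be solved.

The third counts masters. For multi-leg two-loop graphs with generic masses, this has been done numerically, graph by graph, from Euler characteristics \cite{MT} and from finite-field reductions \cite{BY}.

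In this paper we solve the IBP relations of all generic planar two-loop sectors at once. We obtain a uniform formula for TR and DR, a proof of termination, an explicit basis and a proof of its independence. We know of no earlier result of this kind for arbitrary multiplicity. Our vectors are made from the generators of \cite{CH,BEIZ}, combined in the manner of \cite{Ita}. The new step is to choose the generators and their coefficients so that each relation is already solved for its most complicated integral. Non-planar graphs are not covered.

Sec.~\ref{s2} fixes the notation, and Sec.~\ref{s3} introduces the singular frames. Sec.~\ref{s4} works through one TR example and one DR example. Sec.~\ref{s5} states and proves the general result. Sec.~\ref{s6} treats a degenerate case, and Sec.~\ref{s7} concludes.

\section{Embedding space and module intersection}\label{s2}

A planar two-loop graph has two chains of \emph{outer} propagators and one propagator shared by both loops, the \emph{rung}. We normalize them as
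\begin{gather}
z_A=-\tfrac12\big[(l_1-q_A)^2-m_A^2\big],\qquad z_B=-\tfrac12\big[(l_2-q_B)^2-m_B^2\big],\nonumber\\
f=-\tfrac12\big[(l_1-l_2)^2-m_0^2\big].
\end{gather}
There are $n_1$ labels $A$ and $n_2$ labels $B$. Some $q_A$ may coincide with some $q_B$, as happens when no leg is attached at an end of the rung. We put one of these points at the origin, call $E$ the dimension of their span, and set $d_\perp=d-E$. The dimension $d$ is generic.

Embedding-space vectors \cite{CH,BEIZ} are $U=(U^\mu,U^+,U^-)$, with the product $U\cdot V=U^\mu V_\mu-\frac12(U^+V^-+U^-V^+)$. Define
\begin{equation}
X=(l_1,l_1^2,1),\quad Y=(l_2,l_2^2,1),\quad A=(q_A,q_A^2-m_A^2,1),\quad I=(0,-2,0),
\end{equation}
and define $B$ like $A$. Then $X^2=Y^2=I^2=0$, $I\cdot X=I\cdot Y=1$, and
\begin{equation}
z_A=A\cdot X,\qquad z_B=B\cdot Y,\qquad f=X\cdot MY,\qquad M=1+\tfrac12m_0^2\,II^T .
\end{equation}
The external momenta and the directions $\pm$ span the \emph{physical} space, of dimension $E+2$. The other $d_\perp$ directions are \emph{transverse}. They carry the index $t$, which always ends up contracted. By $X^2=Y^2=0$, any scalar numerator is a polynomial in $f$ and the physical components of $X$ and $Y$.

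We write
\begin{equation}
\av{N}=\int d^dl_1\,d^dl_2\;\frac{N}{f^{a_0}\prod_A z_A^{a_A}\prod_B z_B^{b_B}},
\end{equation}
and use a subscript to show a shifted power. Inserting factors $I\cdot X$ and $I\cdot Y$ makes $N$ homogeneous, of any sufficiently large bidegree $(p,s)$ in $(X,Y)$. We also regard $I\cdot X$ and $I\cdot Y$ as denominators, with powers
\begin{equation}\label{aI}
a_I=d+p-a_0-\sum_A a_A,\qquad b_I=d+s-a_0-\sum_B b_B .
\end{equation}
The integrand then has degree $-d$ in each of $X$ and $Y$. On such a function the conformal generators
\begin{equation}
L(U,V)=(U\cdot X)\,V\cdot\partial_X-(V\cdot X)\,U\cdot\partial_X
\end{equation}
give total derivatives \cite{CH,BEIZ}. The same holds for the generators $L'(U,V)$ acting on $Y$. Throughout, a prime marks the \emph{mirror} object, obtained by exchanging the loops.

Let $\cV=\sum_r g_r\Lambda_r$, where the $\Lambda_r$ are generators and the $g_r$ are polynomials of a common bidegree $(p,s)$. The associated IBP relation is
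\begin{equation}\label{ibp}
\Big\langle\sum_r\Lambda_rg_r-a_0\frac{\cV f}{f}-\sum_A a_A\frac{\cV(A\cdot X)}{A\cdot X}-\sum_B b_B\frac{\cV(B\cdot Y)}{B\cdot Y}\Big\rangle=0,
\end{equation}
where both of the last two sums include $I$. This relation never shifts $d$. If $\cV$ annihilates all propagators except possibly one, it belongs to a module intersection of the kind used in \cite{CF}.

Three standard steps simplify the problem.

\emph{Factorized sectors.} If the rung or a whole chain is absent, the integral is a sum of products of one-loop tensor integrals, after a shift of a loop momentum in the second case. These are reduced by \cite{CF}.

\emph{Dependent propagators.} If the $q_A$ are affinely dependent, then for generic masses a combination of the $z_A$ is a nonzero constant. Partial fractions then remove the sector. So we take the $q_A$ to be affinely independent, and likewise the $q_B$.

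\emph{Extra directions.} Auxiliary vectors, and external momenta that have dropped out of a sub-sector, are removed by transverse integration \cite{MPP,Chen}. Take an orthonormal basis of these extra directions, and let $u_i$ be the component of $l_i$ along the last one. Let $D$ be the number of directions orthogonal to all vectors in the integrand. Rotating the last direction into those $D$ directions gives
\begin{equation}\label{aux}
(D+\deg P)\av{u_iP}=\sum_{j=1,2}\av{\tilde\mu_{ij}\,\partial P/\partial u_j}.
\end{equation}
Here $\tilde\mu_{ij}$ is $l_i\cdot l_j$ restricted to these $D+1$ directions, and $P$ is a monomial in $u_1,u_2$ times a factor invariant under the rotations. Iterating \eqref{aux} removes the extra directions one by one.

\section{The method}\label{s3}

\subsection{Singular frames}

Let $\cS$ be the set of all vectors $A$, with or without $I$ added. Let $\cT$ be the set of all vectors $B$, with or without $I$. This gives four choices. The rung $f$ restricts to a bilinear form on $\cS^\perp\times\cT^\perp$, and we use its singular value decomposition: orthonormal bases $e_i$ of $\cS^\perp$ and $e'_j$ of $\cT^\perp$ such that
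\begin{equation}
e_i\cdot Me'_j=\sigma_i\delta_{ij}.
\end{equation}
We write $X_i=e_i\cdot X$ and $Y_j=e'_j\cdot Y$. Transverse directions have $e_t=e'_t$ and $\sigma_t=1$. If the two spaces differ in dimension, the extra directions of the larger one are called \emph{unpaired}. They have $\sigma_i=0$, and their missing partners are set to zero.

A choice is \emph{regular} if the Gram determinants $G_\cS$ and $G_\cT$ are nonzero, the form has maximal rank, and the $\sigma_j^2$ of the paired physical directions are distinct and different from $1$. A symmetric operator with simple spectrum has an orthonormal eigenbasis, so regular frames exist for complex kinematics too.

The singular values are the zeros of a deformed Gram determinant,
\begin{equation}\label{Delta}
\det\begin{pmatrix}\lambda\,\Gamma_{\cS\cS}&\Gamma_{\cS\cT}\\ \Gamma_{\cS\cT}^T&\lambda\,\Gamma_{\cT\cT}\end{pmatrix}
=G_\cS G_\cT\,\lambda^{\left||\cS|-|\cT|\right|}\,(\lambda^2-1)^{|\cS|+|\cT|-E-2}\prod_j(\lambda^2-\sigma_j^2).
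\end{equation}
The product runs over the paired physical directions. The entries are
\begin{equation}
\Gamma_{UV}=U\cdot V+\frac{m_0^2\,(I\cdot U)(I\cdot V)}{\lambda^2-1}\times
\begin{cases}1&\text{in diagonal blocks},\\ \frac12(\lambda^2+1)&\text{in off-diagonal blocks}.\end{cases}
\end{equation}
To prove \eqref{Delta}, consider $H=\left(\begin{smallmatrix}\lambda&-M\\-M&\lambda\end{smallmatrix}\right)$ on two copies of the physical space. Since $M^2=1+m_0^2II^T$, we have $\det H=(\lambda^2-1)^{E+2}$. The matrix in \eqref{Delta} is $(\lambda^2-1)H^{-1}$ evaluated on the vectors of $\cS$ and $\cT$. Jacobi's identity for complementary minors relates it to $H$ restricted to $\cS^\perp\oplus\cT^\perp$, which gives the right-hand side.

For $m_0=0$, deformations of this type are known from one-fold representations of the double box \cite{PSV,HT}. That one variable controls these graphs is also in line with their hyperelliptic geometry \cite{DHPV}.

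\subsection{Generators}

Put $L_{ij}=L(e_i,e_j)$ and $L'_{ij}=L'(e'_i,e'_j)$, and define
\begin{equation}\label{xi}
\xi_{ij}=\sigma_jL_{ij}+\sigma_iL'_{ij}.
\end{equation}
This generator annihilates $A\cdot X$ for all $A\in\cS$ and $B\cdot Y$ for all $B\in\cT$. To find its action on $f$, write
\begin{equation}
e_i\cdot MY=\sigma_iY_i+\eta_i,\qquad e'_i\cdot MX=\sigma_iX_i+\zeta_i .
\end{equation}
The vector $Me_i-\sigma_ie'_i$ is orthogonal to $\cT^\perp$, so $\eta_i$ is a linear combination of the $B\cdot Y$ with $B\in\cT$. Likewise $\zeta_i$ is a combination of the $A\cdot X$ with $A\in\cS$. The terms in $X_jY_i$ cancel, and we get
\begin{equation}\label{xif}
\xi_{ij}f=(\sigma_j^2-\sigma_i^2)X_iY_j+\sigma_j(X_i\eta_j-X_j\eta_i)+\sigma_i(Y_i\zeta_j-Y_j\zeta_i).
\end{equation}
So $\xi_{ij}f$ is a single monomial, up to terms that cancel a denominator.

Next fix one $A\in\cS$. Let $A^*$ be its dual vector in the span of $\cS$, so that $A^*\cdot A=1$ and $A^*$ is orthogonal to the other members. Define
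\begin{equation}\label{V}
K_l=L(e_l,A^*),\qquad \cV_{lij}=(\xi_{ij}f)\,K_l-(K_lf)\,\xi_{ij}.
\end{equation}
Then $\cV_{lij}$ annihilates $f$ and all denominators belonging to $\cS$ and $\cT$ except $A\cdot X$, for which
\begin{equation}
\cV_{lij}(A\cdot X)=X_l\,\xi_{ij}f .
\end{equation}
These are the elements of the module intersection that we need. They perform DR when $A$ is a propagator and TR when $A=I$.

\subsection{Variables on the cut}\label{s33}

The choice with $I$ in both sets provides the ISPs. Let $V_1$ be the span of the differences of the $q_A$. Let $o_1$ be the point in their affine span at which $(o_1-q_A)^2-m_A^2$ takes the same value $-r_1$ for every $A$. On the cut $z_A=0$ we have $l_1=o_1+x$, with $x\perp V_1$ and $x^2=r_1$. The mirror objects are $V_2$, $o_2$, $r_2$ and $y$.

For orthonormal vectors $\hat n_i\perp V_1$ one finds
\begin{equation}
e_i=(\hat n_i,\,2\hat n_i\cdot o_1,\,0),\qquad I^*=(o_1,\,o_1^2+r_1,\,1),\qquad I^{*2}=-r_1 .
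\end{equation}
Thus $X_i=x_i$ and $Y_j=y_j$. The singular values of this frame are $c_i=\hat n_i\cdot\hat n'_i$, the cosines of the principal angles between $V_1^\perp$ and $V_2^\perp$. The two loops have
\begin{equation}
k_1=E+1-n_1,\qquad k_2=E+1-n_2
\end{equation}
physical directions, which are their ISPs. We label the loops so that $k:=k_1\le k_2$. Only $y$ then has unpaired directions.

With $o=o_1-o_2$, the rung on the cut of the outer propagators is
\begin{gather}
f=\sum_ic_ix_iy_i+\alpha\cdot x+\beta\cdot y+\kappa,\nonumber\\
\alpha_i=-o\cdot\hat n_i,\qquad\beta_i=o\cdot\hat n'_i,\qquad\kappa=\tfrac12(m_0^2-o^2-r_1-r_2).
\end{gather}
We abbreviate
\begin{equation}
w_i=c_iy_i+\alpha_i,\quad h=\beta\cdot y+\kappa,\quad w'_i=c_ix_i+\beta_i,\quad h'=\alpha\cdot x+\kappa,
\end{equation}
so that $f=w\cdot x+h=w'\cdot y+h'$. The transverse products $\mu_{11}=\sum_tx_t^2$, $\mu_{22}=\sum_ty_t^2$ and $\mu_{12}=\sum_tx_ty_t$ are eliminated by $x^2=r_1$, $y^2=r_2$ and $f=0$.

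Take $A=I$ and let all propagator powers be one. Then $K_if=r_1w_i+x_ih$. For $g$ homogeneous of degree $p$ in $x$, the terms of \eqref{ibp} in which $K_i$ acts on $g$ or on $I\cdot X$ combine to
\begin{equation}\label{nabla}
\nabla_ig=r_1\frac{\partial g}{\partial x_i}-(\nu_1+p)\,x_i\,g,\qquad\nu_1=d-n_1-1 .
\end{equation}

We write $N\equiv N'$ when the integrals of $N$ and $N'$, with unit powers, agree up to sub-sectors. No information is lost in this notation. Every such relation below follows from instances of \eqref{ibp}, and its sub-sector terms are restored by substituting $X=\sum_iX_ie_i+\sum_{A\in\cS}(A\cdot X)A^*$, and likewise for $Y$.

\subsection{Generic kinematics}

Define
\begin{equation}
\delta=E-\dim(V_1+V_2)\in\{0,1\}.
\end{equation}
If $\delta=1$, one physical direction is orthogonal to both $V_1$ and $V_2$. We label it $\star$. It satisfies
\begin{equation}
c_\star=1,\qquad\alpha_\star=-\beta_\star=:\rho\neq0,\qquad e_\star-e'_\star=\rho I .
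\end{equation}

We assume the following about the external momenta.
\begin{quote}
(G) The metric is nondegenerate on $V_1$, on $V_2$ and on the external space. The numbers $c_j^2$ for paired physical $j\ne\star$ are distinct and differ from $0$ and $1$.
\end{quote}
This holds for generic external momenta in any fixed dimension, because the principal angles can be chosen freely by placing the points $q_A$ and $q_B$.

\begin{lemma}\label{l1}
Under \textup{(G)} and for generic masses, the three choices of $(\cS,\cT)$ in which $I$ occurs at most once are regular.
\end{lemma}

\begin{proof}
The masses can be traded for $r_1$, $r_2$, $\kappa$ and the physical $\alpha_j,\beta_j$ with $j\neq\star$. Regularity is the non-vanishing of a polynomial in these, so one regular point for each choice suffices.

Set $\alpha_j=\beta_j=0$ for paired $j\neq\star$, and let $\beta$ have a single unpaired component $\beta_\circ$. Put $s_i^2=-r_i$. Without $I$, the space $\cS^\perp$ gains the unit vector $I^*/s_1$, and similarly for $\cT^\perp$. Apart from zero columns, the physical form is the direct sum of $\mathrm{diag}(c_j)_{j\neq\star}$ and
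\begin{equation}
\begin{pmatrix}1&\rho/s_2&0\\-\rho/s_1&\kappa/(s_1s_2)&\beta_\circ/s_1\end{pmatrix}.
\end{equation}
The first row and column occur only if $\delta=1$, and the last column only if $k_2>k_1$. Adding $I$ to $\cS$ deletes the second row. Adding $I$ to $\cT$ deletes the middle column.

If the remaining block has one singular value, its square is a non-constant function of the parameters. If it has two, the sum and product of their squares are
\begin{equation}
\Big(1-\frac{\rho^2}{r_1}-\frac{\rho^2}{r_2}+\frac{\kappa^2}{r_1r_2},\ \frac{(\kappa+\rho^2)^2}{r_1r_2}\Big)
\quad\text{or}\quad\Big(1-\frac{\rho^2+\beta_\circ^2}{r_1},\ -\frac{\beta_\circ^2}{r_1}\Big),
\end{equation}
where the first pair is taken at $\beta_\circ=0$. In both cases the sum and product vary independently. So the squares can be made distinct from each other and from $0$, $1$ and the $c_j^2$.
\end{proof}

\section{Pedagogical examples}\label{s4}

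\subsection{Tensor reduction of the double box}

Consider the four-point double box with seven arbitrary masses and off-shell legs. It has $n_1=n_2=E=3$, so $k_1=k_2=1$ and $\delta=0$. We drop the index on the two ISPs $x,y$ and on $c,\alpha,\beta,w$. With $I$ in both sets,
\begin{equation}
\xi_{t1}f=\big[(c^2-1)y+c\alpha\big]x_t+\beta y_t,\qquad K_tf=r_1y_t+x_th .
\end{equation}
Insert $P\sum_t\cV_{tt1}$ with $P=x^py^s$ into \eqref{ibp}. Using \eqref{nabla} and $\nu_1+1=d_\perp$, we find
\begin{align}
(d_\perp+p)\Big\{\big[(c^2-1)y+c\alpha\big]\mu_{11}+\beta\mu_{12}\Big\}P\equiv{}&d_\perp c\,(r_1w+xh)P-c\,(r_1\mu_{12}+h\mu_{11})\,\partial_xP\nonumber\\
&-(r_1\mu_{22}+h\mu_{12})\,\partial_yP.\label{dbox}
\end{align}
Here $\mu_{11}=r_1-x^2$, $\mu_{22}=r_2-y^2$ and $\mu_{12}=-xw-h$.

The only term of top degree is $(d_\perp+p)(1-c^2)\,x^{p+2}y^{s+1}$. Hence \eqref{dbox} and its mirror lower the degree of every monomial of degree at least three that contains both $x$ and $y$. The same relation holds for the double pentagon with four-dimensional external momenta, which also has $k_1=k_2=1$ and $\delta=0$.

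\subsection{Denominator reduction of the kite}

The kite has $n_1=n_2=2$ and $E=1$, so there are no ISPs. Without $I$ there is one physical pair, with $e_1=I^*/s_1$ and $\sigma_1=\kappa/(s_1s_2)$. On the outer cut $X_1=s_1$ and $Y_1=s_2$.

Take $\cV=\sum_tX_t\xi_{t1}$ and unit outer powers, so that $a_I=d_\perp-a_0$ and $b_I=d_\perp-a_0-1$. The ingredients of \eqref{ibp} are
\begin{gather}
\sum_t\xi_{t1}X_t=-d_\perp\sigma_1s_1,\qquad\cV f=(\sigma_1^2-1)r_1s_2,\nonumber\\
\cV(I\cdot X)=-\sigma_1s_1,\qquad\cV(I\cdot Y)=(f-\kappa)/s_2 .
\end{gather}
Up to terms in which an outer propagator cancels, they give
\begin{equation}\label{kite}
a_0(r_1r_2-\kappa^2)\av{1}_{a_0+1}=(d_\perp-1-2a_0)\,\kappa\av{1}_{a_0}-(d_\perp-1-a_0)\av{1}_{a_0-1}.
\end{equation}
Such relations for the kite are known \cite{Tarasov}. As a check, \eqref{kite} also follows from the total derivative of $f^{-a_0}[r_1r_2-(f-\kappa)^2]^{(d_\perp-1)/2}$ in the Baikov representation \cite{Baikov}.

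In both examples the leading coefficient is a difference of squared singular values. This remains true in general.

\section{Uniform formula for planar two-loop reduction}\label{s5}

\subsection{The formula}

\begin{lemma}\label{l2}
For a regular choice, every numerator $N$ of bidegree $(p,s)$ with $p\ge2$ and $s\ge1$ has a decomposition
\begin{equation}\label{dec}
N=\sum_{l,i,j}P_{lij}\,X_l\,\xi_{ij}f+\widetilde N .
\end{equation}
Here $P_{lij}$ has bidegree $(p-2,s-1)$, and each term of $\widetilde N$ contains a factor $f$, or $A\cdot X$ with $A\in\cS$, or $B\cdot Y$ with $B\in\cT$.
\end{lemma}

\begin{proof}
Up to terms of the type $\widetilde N$, the numerator is a sum of monomials in the physical $X_i$ and $Y_j$. Each monomial has one of two forms, and we assign
\begin{align}
P\,X_lX_iY_j\ \ (i\neq j):&\qquad P_{lij}=\frac{P}{\sigma_j^2-\sigma_i^2},\label{r1}\\
P\,X_j^2Y_j:&\qquad P_{iij}=-\frac{P}{\sigma_j^2-\sigma_i^2}\quad\text{for all }i\neq j,\text{ including }i=t.\label{r2}
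\end{align}
The first rule is \eqref{xif}. The second uses in addition $X^2=0$, which gives $X_j^2=-\sum_{i\neq j}X_i^2$ up to terms containing some $A\cdot X$. Regularity makes the denominators nonzero.
\end{proof}

Insert $\cV=\sum P_{lij}\cV_{lij}$ into \eqref{ibp}. Since $\cV f=0$ and $\cV(A\cdot X)=N-\widetilde N$, we obtain the uniform formula
\begin{equation}\label{U}
\boxed{\begin{aligned}
a_A\av{N}_{a_A+1}={}&a_A\big\langle\widetilde N\big\rangle_{a_A+1}+\sum_{l,i,j}\big\langle K_l(P_{lij}\,\xi_{ij}f)-\xi_{ij}(P_{lij}\,K_lf)\big\rangle\\
&-\theta_\cS\,a_I\av{\cV(I\cdot X)}-\theta_\cT\,b_I\av{\cV(I\cdot Y)} .
\end{aligned}}
\end{equation}
Here $\theta_\cS=0$ if $I\in\cS$ and $\theta_\cS=1$ otherwise, and likewise for $\theta_\cT$. The powers $a_I,b_I$ are given by \eqref{aI} at bidegree $(p-1,s)$.

The same decomposition handles the rung. Take the choice without $I$, and insert $\Xi=\sum P_{lij}X_l\,\xi_{ij}$ into \eqref{ibp}. This gives
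\begin{equation}\label{U0}
\boxed{a_0\av{N}_{a_0+1}=a_0\big\langle\widetilde N\big\rangle_{a_0+1}+\Big\langle\sum_{l,i,j}\xi_{ij}(P_{lij}X_l)-a_I\,\Xi(I\cdot X)-b_I\,\Xi(I\cdot Y)\Big\rangle ,}
\end{equation}
with $a_I,b_I$ taken at bidegree $(p-1,s-1)$. This step is an explicit instance of Griffiths' reduction of pole order \cite{Griffiths}. Both formulas are exact and contain all sub-sector terms.

To state the result, define in the frame of Sec.~\ref{s33}
\begin{equation}
Q_{ij}=x_i\,K'_jf=x_i\,(r_2w'_j+y_jh').
\end{equation}

\begin{theorem}
Consider a planar two-loop sector with the rung and $n_1,n_2\geq1$ outer propagators. Assume \textup{(G)} and generic masses.
\begin{enumerate}
\item[(i)] Formulas \eqref{aux}, \eqref{U} and \eqref{U0}, with the explicit relations of Sec.~\ref{s53} and their mirrors, reduce every integral of the sector in finitely many steps. The result consists of sub-sector integrals and the integrals with unit powers and numerators
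\begin{equation}\label{basis}
1,\qquad x_j,\quad y_j,\quad x_jy_j\quad(\text{all }j),\qquad Q_{jj}\quad(j\neq\star),
\end{equation}
where $j$ runs over the $k$ paired physical directions.
\item[(ii)] These integrals are independent modulo IBP relations and sub-sectors. The sector therefore has exactly
\begin{equation}\label{count}
4k+1-\delta,\qquad k=E+1-\max(n_1,n_2),
\end{equation}
master integrals.
\end{enumerate}
\end{theorem}

Every sub-sector is of the same kind or is removed as in Sec.~\ref{s2}. Induction on the number of propagators then reduces the whole family.

The frames are algebraic in the kinematics. Algebraic conjugation only relabels them and changes signs, which preserves the span of \eqref{basis}. One may therefore choose a rational basis of this span and average over conjugates to obtain rational reduction coefficients.

\subsection{Denominator reduction}

Take $\cS$ and $\cT$ without $I$. Raise the bidegree of $N$ to at least $(2,2)$ by inserting $I\cdot X$ and $I\cdot Y$. If a propagator has power at least two, apply \eqref{U}, its mirror or \eqref{U0} to that propagator.

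Each term of $\widetilde N$ cancels one power of some propagator. In all other terms on the right, the chosen power is lowered by one. So no power increases and the sum of the powers decreases. After finitely many steps, every integral has unit powers or lies in a sub-sector.

\subsection{Tensor reduction}\label{s53}

Now all powers are one. We use \eqref{U} with $A=I$, for which the shift $a_I\to a_I+1$ does not change the integral. The coefficient on the left is $a_I=\nu_1+p-1\neq0$.

Let $\cR_{p,s}$ be the space of polynomials in the ISPs of degree at most $p$ in $x$ and at most $s$ in $y$. A monomial is \emph{mixed} if it contains both an $x$ and a $y$, and \emph{pure} otherwise. Steps 1--3 lower the total degree to two. Steps 4 and 5 then reach the basis \eqref{basis}.

\paragraph{Step 1: mixed monomials.}
Put $I$ in both sets, so that $\theta_\cS=\theta_\cT=0$. For $\delta=0$ this choice is regular by (G). For $\delta=1$ the only failure is $c_\star=c_t$, and rules \eqref{r1} and \eqref{r2} still apply to every mixed monomial except $x_\star^py_\star^s$. For all other monomials of bidegree $(p,s)$ with $p\geq2$ and $s\geq1$, formula \eqref{U} gives
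\begin{equation}\label{step1}
N\equiv\text{an element of }\cR_{p-1,s}+\cR_{p,s-1}.
\end{equation}
The mirror formula covers $p\ge1$, $s\ge2$.

\paragraph{Step 2: the monomials $x_\star^py_\star^s$.}
This step is needed only for $\delta=1$. Here $\xi_{\star t}f=-\rho(x_t-y_t)$. Use the vector $P\sum_t\cV_{t\star t}$ with $P=x_\star^{p-1}y_\star^s$ and $p,s\geq1$. The resulting relation has degree $p+s+1$. By \eqref{nabla}, its top-degree part is that of
\begin{equation}
\rho P\big[(\nu_1+p)\mu_{11}-(\nu_1+p-1)\mu_{12}\big]-\big(d_\perp x_\star-\mu_{11}\partial_{x_\star}-\mu_{12}\partial_{y_\star}\big)(P\,\beta\cdot y).
\end{equation}
All top-degree monomials here are mixed. Those containing a direction other than $\star$ are lowered by Step 1. In the rest we may put $\mu_{11}\to-x_\star^2$, $\mu_{12}\to-x_\star y_\star$ and $\beta\cdot y\to-\rho y_\star$.

With $\tau=d_\perp+p+s-1$, this relation and its mirror become
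\begin{equation}\label{step2}
\begin{pmatrix}\nu_1+p&-(\nu_1+p+\tau)\\-(\nu_2+s+\tau)&\nu_2+s\end{pmatrix}
\begin{pmatrix}x_\star^{p+1}y_\star^s\\x_\star^py_\star^{s+1}\end{pmatrix}\equiv\text{terms of degree}\le p+s .
\end{equation}
The determinant is $-\tau(\tau+\nu_1+\nu_2+p+s)\neq0$. So every mixed monomial of degree at least three has now been lowered.

\paragraph{Step 3: pure monomials.}
Take $I\in\cS$ and $I\notin\cT$, which is regular by Lemma~\ref{l1}. Let $N$ be a monomial in $x$ of degree $p\ge2$, multiplied by $I\cdot Y$. Formula \eqref{U} gives
\begin{equation}\label{W}
(\nu_1+p-1)\,N\equiv b_IW\mod\cR_{p-1,1},\qquad W=\sum P_{lij}\,(K_lf)\,\xi_{ij}(I\cdot Y).
\end{equation}
Each $\xi_{ij}(I\cdot Y)$ has the form $U\cdot Y$ with $U$ orthogonal to $I$ and to all $B$. It is therefore a homogeneous linear form in $y$. Thus $W\in\cR_{p-1,2}$, and its part of bidegree $(p-1,2)$ is the top part of $(\beta\cdot y)\,T$, where
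\begin{equation}
T=\sum P_{lij}\,X_l\,\xi_{ij}(I\cdot Y).
\end{equation}

For $\delta=1$ we claim that
\begin{equation}\label{claim}
\text{the coefficient of }x_\star^{p-1}y_\star\text{ in }T\text{ is zero}.
\end{equation}
This coefficient is the value of $T$ at the null vectors $X=e_\star+\mathrm i\,e_t$ and $Y=e'_\star+\mathrm i\,e_t$, for one fixed $t$. At this point $f$, $I\cdot X$, $I\cdot Y$ and all $z_A,z_B$ vanish. So $N=\widetilde N=0$, and \eqref{dec} gives $\sum P_{lij}X_l\,\xi_{ij}f=0$.

Also $MY=X-\rho I$ and $MX=Y+\rho I$ at this point. The variation of $X$ under $\xi_{ij}$ is orthogonal to $X$ and $I$, and the variation of $Y$ is orthogonal to $Y$. Hence $\xi_{ij}f=\rho\,\xi_{ij}(I\cdot Y)$ there. It follows that $\rho T=0$, which proves \eqref{claim}.

Now let $p\geq3$. By \eqref{claim}, relation \eqref{step1} applies to all monomials of bidegree $(p-1,2)$ in $W$. So $N$ reduces to $\cR_{p-2,2}+\cR_{p-1,1}$. The monomials of degree $p$ in this space are mixed, and Steps 1 and 2 lower them. Pure monomials in $y$ are treated by the mirror argument. By induction, every numerator reduces to degree at most two.

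\paragraph{Step 4: pure quadratic monomials.}
We return to the frame of Sec.~\ref{s33}. The vector $w_jK_i-w_iK_j-hL_{ij}$ annihilates $f$. Multiply it by any polynomial $F(y)$ and use \eqref{nabla}. This relation and its mirror are
\begin{equation}\label{PV}
F(y)\,(x_iw_j-x_jw_i)\equiv0,\qquad F(x)\,(y_iw'_j-y_jw'_i)\equiv0 .
\end{equation}
They are the rank-one Passarino--Veltman identities \cite{PV} of the two sub-loops.

The vector $(K'_jf)K_i-(K_if)K'_j$ also annihilates $f$. It gives $\nabla_i(K'_jf)\equiv\nabla'_j(K_if)$, and hence
\begin{equation}\label{cross}
(\nu_1+1)\,Q_{ij}\equiv(\nu_2+1)\,y_jK_if\mod\cR_{1,1}.
\end{equation}
For $p=2$ the $P_{lij}$ in \eqref{W} carry no physical variables. So \eqref{W} and \eqref{cross} turn a quadratic monomial in $x$, modulo $\cR_{1,1}$, into
\begin{equation}\label{comb}
\sum_{i,j\ \mathrm{physical}}u_{ij}Q_{ij}+u_\perp\sum_tQ_{tt}
\end{equation}
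with explicit constants $u_{ij}$ and $u_\perp$. The mirror of \eqref{W} does the same for a quadratic monomial in $y$. If $\delta=1$, then \eqref{claim} and its mirror say that $u_{\star\star}=u_\perp$.

The off-diagonal terms of \eqref{comb} drop out. By \eqref{PV},
\begin{equation}
w'_iK'_jf-w'_jK'_if=h'\,(w'_iy_j-w'_jy_i)\equiv0 .
\end{equation}
Modulo $\cR_{1,1}$ this reads $c_iQ_{ij}\equiv c_jQ_{ji}$. If $j$ is unpaired, it removes $Q_{ij}$ directly. If both are paired, the mirror relation and \eqref{cross} give $c_iQ_{ji}\equiv c_jQ_{ij}$ as well. Since $c_i^2\neq c_j^2$, both $Q_{ij}$ and $Q_{ji}$ reduce to $\cR_{1,1}$.

To remove the transverse trace, let $i$ run over all directions of $x$, and $j$ over the physical ones. Define
\begin{equation}
\ell=\sum_i\frac{x_iw'_i}{c_i}=r_1+\sum_j\frac{\beta_jx_j}{c_j},\qquad\kappa_*=\kappa-\sum_j\frac{\alpha_j\beta_j}{c_j}.
\end{equation}
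Then $h'=\kappa_*+\sum_j\alpha_jw'_j/c_j$. Using $x_iy_iw'_j\equiv x_iy_jw'_i$ from \eqref{PV}, we find
\begin{equation}\label{trace}
\sum_i\frac{Q_{ii}}{c_i}\equiv r_2\,\ell+\kappa_*\sum_i\frac{x_iy_i}{c_i}+\ell\sum_j\frac{\alpha_jy_j}{c_j}\ \in\ \cR_{1,1}.
\end{equation}
So \eqref{comb} reduces to $\sum_j(u_{jj}-u_\perp/c_j)\,Q_{jj}$ modulo $\cR_{1,1}$. The term with $j=\star$ vanishes.

\paragraph{Step 5: the space $\cR_{1,1}$.}
By \eqref{PV} with $F=1$, we have $\xi_{ij}f\equiv0$. For physical $i\neq j$, this expresses $x_iy_j$ through linear monomials.

It remains to remove the unpaired $y_l$, for which $w'_l=\beta_l$. Summing \eqref{PV} with weights $w'_i$ gives $y_l\sum_iw_i'^2+\beta_lh'\equiv0$. On the cut,
\begin{gather}
\sum_iw_i'^2=G_*+\sum_jw'_jg_j,\qquad g_j=w'_j-\frac{w'_j-2\beta_j}{c_j^2},\nonumber\\
G_*=r_1+\sum_{l\ \mathrm{unpaired}}\beta_l^2-\sum_j\frac{\beta_j^2}{c_j^2},
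\end{gather}
where $j$ runs over the paired physical directions. The constant $G_*$ is nonzero for generic $r_1$. Applying \eqref{PV} once more, in the form $y_lw'_jg_j\equiv\beta_ly_jg_j$, we get
\begin{equation}
G_*\,y_l\equiv-\beta_l\Big(h'+\sum_jy_jg_j\Big).
\end{equation}
The right-hand side contains only $1$, $x_j$, $y_j$ and $x_jy_j$. This proves part (i).

\subsection{Independence of the basis}

We use the critical-point count of Lee and Pomeransky \cite{LP}, but only as a lower bound, for which a short proof is available.

On the maximal cut of the Baikov representation \cite{Baikov,LZ}, the integral $\av N$ becomes the form $N\,\cG^\gamma\,dx\,dy$ in the ISPs, with
\begin{equation}
\cG=\mu_{11}\mu_{22}-\mu_{12}^2,\qquad\gamma=\tfrac12(d_\perp-3).
\end{equation}
Sub-sectors are sent to zero and IBP relations to total derivatives.

Consider an isolated critical point of $\cG$ with $\cG\neq0$. The derivatives of $\log\cG$ form a regular sequence in the ring of power series at that point, so their Koszul complex is exact below the top degree. Consequently the top cohomology of $\gamma^{-1}\mathrm d+\mathrm d\log\cG\,\wedge$ is free over $\mathbb C[[\gamma^{-1}]]$, with rank equal to the multiplicity of the point. This is the formal saddle-point expansion.

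Total derivatives vanish in this cohomology. Polynomials span its direct sum over all such points, because they do so at $\gamma^{-1}=0$. The number of masters is therefore at least the total multiplicity of these points. That multiplicity cannot decrease under a small change of parameters. It is enough to find $4k+1-\delta$ isolated critical points at one value of the masses.

Choose $r_1=r_2=r$ and $\alpha_j=\beta_j=0$ for all $j\neq\star$, with $r$ and $\kappa$ generic. If $\delta=0$, put $\rho=x_\star=y_\star=0$ below. We work in the open set $\mu_{11}\mu_{22}\mu_{12}\cG\neq0$, and define $\lambda_1=\mu_{22}/\mu_{12}$ and $\lambda_2=\mu_{11}/\mu_{12}$. Then $\cG=\mu_{12}^2(\lambda_1\lambda_2-1)$, and the critical equations are
\begin{equation}
\lambda_1x_j=w_j,\qquad\lambda_2y_j=w'_j .
\end{equation}
The unpaired $y_j$ vanish. A pair $(x_j,y_j)$ with $j\neq\star$ vanishes unless $\lambda_1\lambda_2=c_j^2$, so at most one such pair is nonzero. Moreover
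\begin{equation}
x_\star=\frac{\rho(\lambda_2-1)}{\lambda_1\lambda_2-1},\qquad y_\star=\frac{\rho(1-\lambda_1)}{\lambda_1\lambda_2-1}.
\end{equation}
The remaining conditions, $\lambda_1\mu_{11}=\lambda_2\mu_{22}$ and $\mu_{22}=\lambda_1\mu_{12}$, become
\begin{gather}
(\lambda_1-\lambda_2)\Big(r+\frac{\rho^2}{\lambda_1\lambda_2-1}\Big)=0,\label{c1}\\
r+\lambda_1\kappa+\rho^2+\rho(2-\lambda_1)y_\star=\sum_{j\neq\star}(1-c_j^2)\,y_j^2.\label{c2}
\end{gather}
There are three cases.
\begin{itemize}
\item One pair $j\ne\star$ is nonzero. Then \eqref{c1} gives $\lambda_1=\lambda_2=\pm c_j$, and \eqref{c2} fixes $y_j^2$. This yields four points for each of the $k-\delta$ pairs.
\item No such pair is nonzero and $\delta=0$. The origin is the only point.
\item No such pair is nonzero and $\delta=1$. If $\lambda_1=\lambda_2$, then \eqref{c2} reads $(r+\lambda_1\kappa)(1+\lambda_1)+\rho^2(2\lambda_1-1)=0$, which gives two points. Otherwise $\lambda_1\lambda_2=1-\rho^2/r$, and \eqref{c2} reads $\lambda_1+\lambda_2=3+\kappa/r$, which gives two more.
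\end{itemize}
If $\mu_{12}$ vanished at one of these solutions, so would $\mu_{11}$ and $\mu_{22}$, and this would impose a relation on $r$ and $\kappa$. So all the solutions lie in our open set. They are finite in number, hence isolated, and their total is $4k+1-\delta$. This proves part (ii). \qed

\subsection{Comparison with known counts}

Suppose the external momenta are independent apart from momentum conservation. A sector with the rung is specified by nonempty sets $S$ and $T$ of points $q_A$ and $q_B$. Then $k=\min(|S\setminus T|,|T\setminus S|)$, and $\delta=1$ exactly when $S\cap T=\emptyset$. The family also has $2^{n_1+n_2}-1$ factorized sectors, with one master each.

Summing \eqref{count} over the sectors gives the table below. The last column lists the Euler characteristics computed numerically for generic masses in Table~3 of \cite{MT}, whose graph names we use. These count the masters of the whole family \cite{BBKP}. All six agree.

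\begin{center}
\begin{tabular}{l|ccc|ccc|c|c}
graph&$n_1$&$n_2$&shared points&$\sum k$&$\sum(1-\delta)$&factorized&total&\cite{MT}\\\hline
par&2&1&0&3&0&7&19&19\\
debox&3&1&0&7&0&15&43&43\\
acn&2&2&0&10&0&15&55&55\\
pltrb&3&2&2&9&14&31&81&81\\
dbox&3&3&2&34&28&63&227&227\\
pentb&4&3&2&90&56&127&543&543
\end{tabular}
\end{center}

For four-dimensional external momenta, $E\le\min(4,n_1+n_2-1)$ implies $k\le2$. So no generic planar two-loop sector has more than nine masters, whatever the number of legs.

\section{Example of a degenerate case}\label{s6}

Part (i) used the genericity of the masses only through Lemma~\ref{l1} and $G_*\neq0$. The conditions needed for TR do not involve $\kappa$, so TR is unaffected by the value of the rung mass. DR can be affected. We treat the case of a massless rung with $\delta=1$.

For $m_0=0$ we have $M=1$. The $E+1$ vectors $A$ and $B$ then have one common orthogonal direction $e_0=e'_0$ in the physical space, and it has $\sigma_0=1$. The choice without $I$ is thus not regular. We assume that $e_0$ is not null and that this is the only failure of the conditions above. Since the points $q_A,q_B$ are affinely independent, $I\cdot e_0\neq0$. We show that \eqref{basis} still spans the sector.

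First lower the outer powers with $K_l$ alone:
\begin{equation}
a_A\av{X_lP}_{a_A+1}=\av{K_lP-a_IP\,K_l(I\cdot X)}-a_0\av{P\,K_lf}_{a_0+1}.
\end{equation}
This raises the power of the rung, but it brings all outer powers to one.

Next let $a_0\geq2$. Rules \eqref{r1} and \eqref{r2}, and hence \eqref{U0}, apply to every monomial except $X_0^pY_0^s$. So, up to lower $a_0$ and sub-sectors, $\av N$ equals $\av1$ times the value of $N$ at the soft point. This is the point where the outer propagators and $f$ vanish, $X_0=Y_0=1/(I\cdot e_0)$, and all other physical $X_j,Y_j$ are zero.

One more relation is needed. Take
\begin{equation}
\cV=\sum_tY_tL_{0t}+\sum_{j\neq0}Y_jL'_{j0},
\end{equation}
where the second sum has $k_2=n_1$ physical terms. Using $Y^2=0$, one finds $\cV f=-Y_0f$ up to outer propagators. At the soft point,
\begin{equation}
\sum_jL'_{j0}Y_j=-n_1Y_0,\qquad\cV(I\cdot X)=Y_0,\qquad\cV(I\cdot Y)=0 .
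\end{equation}
With $a_I=d-a_0-n_1$, the numerator in \eqref{ibp} takes the value $(2a_0-d)Y_0\neq0$ there. Therefore $\av1$ also reduces to lower $a_0$ and sub-sectors, and DR terminates.

The set \eqref{basis} spans this degenerate sector, although it need not be independent.

\section{Summary and outlook}\label{s7}

We have extended the uniform one-loop formula of \cite{CF} to all planar two-loop integrals with generic momenta and masses. In the singular frames of the rung, the vectors \eqref{V} perform both TR and DR. The kinematic denominators are differences of roots of the determinant \eqref{Delta}, together with a few explicit factors such as Gram determinants, $c_j$, $\rho$ and $G_*$. The iteration ends on the minimal basis \eqref{basis}, and no IBP system has to be generated.

Two problems remain open at two loops. For special kinematics, such as massless on-shell legs attached to massless lines, frames can fail to be regular. Additional relations are then needed, and we have supplied them only for the case of Sec.~\ref{s6}. For non-planar graphs the loops share several propagators, which cannot in general be diagonalized together. We have not implemented the formulas, and we make no claim about their speed compared with existing programs.

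\end{document}
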